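\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathsf d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
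\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Higgs fields, flat connections and the Goldman symplectic structure on projective manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola, Norton and Ruzza proved that, for bundles on a compact Riemann surface lying outside the non-abelian theta divisor, a reference connection identifies Higgs fields with flat connections so that the canonical symplectic form becomes Goldman's. We prove this on a complex projective manifold of any dimension, outside any generalized theta divisor. The identification is an isomorphism of schemes, and singular or non-reduced points are allowed. We then remove the conditions on the underlying bundle. The full Dolbeault and de Rham moduli spaces are cut into finitely many algebraic pieces. Corresponding pieces have isomorphic neighbourhoods, by maps which preserve the two-forms and are algebraic to all orders along the pieces. In particular the two spaces are birational, compatibly with their two-forms. Finally, the divisor cannot be avoided by passing to a covering in rank at least two, and the results fail for general K\"ahler classes.
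\end{abstract}

\section{Introduction and results}

Let $X$ be a complex projective manifold. Non-abelian Hodge theory \cite{Co,S1,S2} gives a homeomorphism between the moduli space $M_\Dol$ of semistable Higgs bundles with vanishing Chern classes and the moduli space $M_\dR$ of flat connections. Each space has a natural closed two-form. On the first it is the differential $\delta\lambda$ of the Liouville form. On the second it is the pull-back, by the monodromy map $\M$, of the form $\varpi$ defined by Goldman \cite{Go} for surfaces and by Karshon \cite{Ka} for K\"ahler manifolds. The homeomorphism comes from harmonic metrics. In general it is not holomorphic, and it does not match these two forms.

On a curve there is an algebraic substitute. Building on Krichever \cite{Kr}, Bertola, Norton and Ruzza attach to each bundle $E$ outside the non-abelian theta divisor a reference connection $\nabla_F$, read off from its Cauchy kernel. Their main result \cite[Theorem 7.6]{BNR} says that the map $\I(E,\Phi)=(E,\nabla_F+\Phi)$ satisfies
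\begin{equation}\label{main}
(\M\circ\I)^*\varpi=2\pi\ii\,\delta\lambda .
\end{equation}
(Their Higgs field is $-\Phi$, and their bundles differ from ours by duality and a fixed twist.) Biswas and Hurtubise \cite{BH1,BH2} identify the space of connections on stable bundles, symplectically, with the twisted cotangent bundle of the theta line bundle. Earlier forms of this link appear in \cite{Fay,Fal,BZB}, and the curve is allowed to vary in \cite{BHR}. Takhtajan \cite{Ta} obtains \eqref{main} with local holomorphic reference connections.

The resulting identifications of Higgs fields with connections are confined to curves and to semistable underlying bundles. They miss the opers, for example. Outside this range the closest results known to us are the following. Simpson's isosingularity theorem \cite{S2,S3}, based on \cite{GM}, identifies \'etale neighbourhoods of single points of $M_\Dol$ and $M_\dR$. Esnault and Groechenig \cite{EG} compare the isolated points of the two spaces algebraically. On a curve, Collier and Wentworth \cite{CW} identify biholomorphically the Higgs bundles and the connections that degenerate to one given stable $\C^*$-fixed point, using its harmonic metric. Also on a curve, the two moduli stacks have the same motivic class \cite{FSS}.

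Here we prove \eqref{main} in every dimension and on the whole moduli space. Two difficulties have to be overcome. An unstable bundle with a stable Higgs field may admit no connection at all, so $\I$ must be allowed to change the bundle. When $\dim X\ge2$, flatness of $\nabla_F+\Phi$ requires every Higgs field to be closed for the reference connection. The space of Higgs fields jumps with $E$, so this imposes extra conditions at special bundles, and these must be met together with \eqref{main}.

\paragraph{Outline of results.}
Let $\N$ be the moduli space of semistable bundles of rank $n$ on $X$ with vanishing Chern classes. Restriction to a linear curve section of $X$ gives an ample theta line bundle $\Theta$ on $\N$. For every $X$ and every $n$ we prove the following.
\begin{enumerate}
\item Outside the zero locus of any section of a positive power of $\Theta$ there is an algebraic flat reference connection. Adding it to the Higgs field is an isomorphism of schemes which satisfies \eqref{main} (Theorem \ref{thmA}).
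\item Finitely many holomorphic maps satisfying \eqref{main} cover all of $M_\Dol$ and all of the character variety. They are algebraic to all orders along the pieces of finite algebraic partitions of $M_\Dol$ and $M_\dR$. Together they define a piecewise algebraic bijection, which on a curve can be chosen to extend the map of \cite{BNR} (Theorem \ref{thmB}).
\item There is a birational map between $M_\Dol$ and $M_\dR$ which satisfies \eqref{main} on every irreducible component (Corollary \ref{corbir}).
\end{enumerate}
In Section \ref{secobs} we show that two hypotheses are needed. It is asked in \cite[Section 9]{BNR} whether a multivalued reference connection can be holomorphic across the theta divisor. For $n\ge2$, no covering of $\N$ carries one. We also give a K\"ahler class, not proportional to an ample class, for which even the birational statement is false.

For the proofs we use the family of moduli spaces of $t$-connections, with fibres $M_\Dol$ at $t=0$ and $M_\dR$ at $t=1$. As in Moser's method \cite{Mo}, we look for a vector field $\xi$ with $\xi t=1$ which preserves the two-form of the fibres. The Cauchy kernel of the curve section gives an algebraic primitive of this form (Section \ref{sectheta}). Harmonic metrics give formal solutions $\xi$ (Section \ref{seclocal}). The main step, in Section \ref{secfield}, is the passage from formal to algebraic solutions. It rests on the fact that the ring of functions is finite over the subring of those that have a Hamiltonian vector field. The maps $\I$ are the time-one flows of $\xi$.

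\paragraph{Example: line bundles.}
A topologically trivial flat line bundle is given by $d+a+b$, with $a$ and $b$ harmonic of types $(1,0)$ and $(0,1)$. The lattice of $\mathrm{Pic}^0X$ acts by $(a,b)\mapsto(a-\bar\mu,b+\mu)$. Put $\langle a,b\rangle=\int_Ca\wedge b$, where $C$ is the curve section. Write a section $s$ of $\Theta^k$ as an entire function of $b$ in the Appell--Humbert normalization, and define $a_s(b)$ by
\[
\langle a_s(b),\delta b\rangle=\frac{2\pi\ii}{k}\,\delta\log s .
\]
Then $a_s(b+\mu)=a_s(b)-\bar\mu$, so $a_s$ is a reference connection where $s\neq0$. We have $\varpi=\delta\langle a,\delta b\rangle$ and $2\pi\ii\lambda=\langle\Phi,\delta b\rangle$. Substituting $a=a_s+\Phi$ gives \eqref{main}.

\paragraph{Common notations.}
\begin{itemize}
\item $X$: a connected complex projective manifold of dimension $d\ge1$, with a projective embedding. $\kappa$: a K\"ahler form in the hyperplane class. $G=\GL_n(\C)$, with Lie algebra $\mathfrak g$.
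\item $C\subset X$: a smooth curve cut out by $d-1$ hyperplanes, with a point $x$ and a theta characteristic $K^{1/2}$.
\item $R$, $M$: the framed and unframed moduli spaces of $t$-connections, and $\pi:R\to M$ the quotient map.
\item $\delta$: the exterior differential in the moduli, relative to $t$, so that $\delta t=0$. Forms on a scheme are K\"ahler forms and vector fields are derivations. A vector field is \emph{vertical} if it kills $t$.
\end{itemize}

\section{Moduli of Higgs fields and connections}

\subsection{Framed moduli spaces}

For $t\in\C$, a \emph{$t$-connection} on a holomorphic bundle $E$ is an operator $\nabla:E\to E\otimes\Omega^1_X$ with
\[
\nabla(fe)=t\,e\otimes df+f\nabla e,\qquad \nabla^2=0 .
\]
It is a Higgs field for $t=0$ and a flat connection for $t=1$. We consider pairs $(E,\nabla)$ of rank $n$ which are Gieseker semistable as pairs and have vanishing rational Chern classes. Both conditions are automatic for $t\ne0$. A \emph{framing} is a basis of $E_x$.

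\begin{theorem}[Simpson \cite{S2,S3}]\label{simpson}
{\bf[1]} Framed $t$-connections have a fine moduli scheme $R$, of finite type over the $t$-line $\A^1$. The action of $G$ on the framing has a good quotient $\pi:R\to M$. The closed orbits are those of the polystable pairs.

{\bf[2]} The group $\C^*$ acts by $(t,\nabla)\mapsto(ct,c\nabla)$, commuting with $G$. The scheme $M$ has a $\C^*$-linearized ample line bundle, and $\lim y:=\lim_{c\to0}c\cdot y$ exists for every $y\in M$.

{\bf[3]} Write $R_\Dol,M_\Dol$ for the fibres at $t=0$, and $R_\dR,M_\dR$ for those at $t=1$. Monodromy is an isomorphism of analytic spaces $\M:R_\dR\to\Hom(\pi_1(X,x),G)$. It identifies $M_\dR$ analytically with the character variety.
\end{theorem}

All identities between forms will be stated on the framed spaces, where they also make sense at points with automorphisms.

\subsection{The two-form}

By Krull's intersection theorem, a form on a scheme of finite type is determined by its restrictions to Artinian subschemes. Take a family of $t$-connections over a local Artinian base and trivialize it as a family of smooth bundles. It becomes an operator $\D=\db_E+\nabla$ which obeys the Leibniz rule for $\db+t\partial$ and has $\D^2=0$. Its variation $\delta\D$ is a $\D$-closed one-form on $X$ with values in $\End E$ and in the one-forms of the base. We set
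\begin{equation}\label{omega}
\omega=\frac12\int_X\tr(\delta\D\wedge\delta\D)\wedge\kappa^{d-1}
=\int_X\tr(\delta\nabla\wedge\delta\db_E)\wedge\kappa^{d-1}.
\end{equation}
Our convention is that $\omega(u,v)=\int_X\tr(\delta_u\D\wedge\delta_v\D)\wedge\kappa^{d-1}$. A change of trivialization conjugates $\delta\D$ and adds a $\D$-exact term. By Stokes' theorem it does not affect $\omega$. The form $\omega$ does not involve the framing, and it has weight one for $\C^*$.

At $t=1$, the class of $\delta\D$ is up to sign that of the variation of the monodromy. The Goldman--Karshon form $\varpi$ is the cup product pairing of such classes, multiplied by $[\kappa]^{d-1}$. At $t=0$ we write $\Phi$ for $\nabla$. Thus
\begin{equation}\label{ends}
\omega|_{t=1}=\M^*\varpi,\qquad \omega|_{t=0}=2\pi\ii\,\delta\lambda,\qquad
\lambda=\frac1{2\pi\ii}\int_X\tr(\Phi\wedge\delta\db_E)\wedge\kappa^{d-1}.
\end{equation}
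The Liouville form $\lambda$ is the Serre pairing of $\Phi\wedge\kappa^{d-1}$ with the variation of the bundle.

The form $\tr(\delta\D\wedge\delta\D)$ is killed by $\db+t\partial$, so its $(1,1)$ part is killed by $\partial\db$. The current $[C]-\kappa^{d-1}$ is $\partial\db$-exact. Hence
\begin{equation}\label{omegaC}
\omega=\int_C\tr(\delta\nabla\wedge\delta\db_E).
\end{equation}

\section{Non-abelian theta divisor and Cauchy kernel}\label{sectheta}

A family of bundles $E$ of degree zero on $C$ defines on its base the line bundle
\[
\Theta=\det R\Gamma(C,E\otimes K^{1/2})^{-1}.
\]
It has a canonical section $\sigma$, which vanishes exactly where $H^0(C,E\otimes K^{1/2})\neq0$. By restriction from $X$ to $C$ we obtain a $G\times\C^*$-equivariant line bundle $\Theta$ on $R$.

\begin{definition}
An open subscheme $U\subset R$ is \emph{admissible} if it is the preimage of a $\C^*$-stable affine open subscheme of $M$, and some positive power of $\Theta$ is trivial on $U$.
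\end{definition}

Admissible sets are affine, because $\pi$ is an affine morphism.

\begin{lemma}\label{cover}
Finitely many admissible sets cover $R$.
\end{lemma}

\begin{proof}
It is enough to find one containing a given point $r$ with closed orbit. Immerse $M$ equivariantly in a projective space. Some $\C^*$-semi-invariant homogeneous polynomial of positive degree vanishes on the boundary of $M$ and not at $\pi(r)$. This gives a stable affine neighbourhood of $\pi(r)$, with affine preimage $U'$.

Write $r$ as $\bigoplus E_j\otimes\C^{m_j}$, with distinct stable pairs $E_j$. The stabilizer $\prod\GL_{m_j}$ acts on $\Theta_r$ by powers of the determinants, with exponents $-\chi(E_j|_C\otimes K^{1/2})=0$. So $\Theta$ has an invariant generator on $Gr$, and this extends to an invariant section on $U'$. One of its $\C^*$-weight components is nonzero at $r$. The zero set of this component is closed, $G\times\C^*$-stable and disjoint from $Gr$. Hence some $G$-invariant, $\C^*$-homogeneous function $f$ vanishes on it and not at $r$. The set $\{f\neq0\}\subset U'$ is admissible.
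\end{proof}

Let $E$ be a bundle on $C$ with $\sigma(E)\ne0$. Its Cauchy (or Szeg\H o) kernel is the unique section of $(E\otimes K^{1/2})\boxtimes(E^*\otimes K^{1/2})$ which is holomorphic off the diagonal and has the expansion
\[
\Big(\frac{\mathbf 1}{w-z}+F(w)+O(w-z)\Big)\sqrt{dw}\sqrt{dz}.
\]
The formula $\nabla_F=d-F\,dw$ defines a holomorphic connection on $E$, algebraic in families \cite{BZB,BH2,BNR}. We use the following variational formula.

\begin{theorem}[Quillen \cite{Q}; see also \cite{Fay}]\label{quillen}
Fix Hermitian metrics on $C$ and on a smooth bundle of degree zero over $C$. Let $\db_0+b$ be a holomorphic family of holomorphic structures on this bundle, parametrized by a complex manifold. Let $\nabla_h=\partial_0-b^*$ be the $(1,0)$ part of the Chern connection. Then $\Theta$ has a smooth Hermitian metric such that, where $\sigma\neq0$,
\[
2\pi\ii\,\delta^{1,0}\log\|\sigma\|^2=\int_C\tr\big((\nabla_F-\nabla_h)\wedge\delta b\big).
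\]
\end{theorem}

\begin{proposition}\label{exact}
Formula \eqref{omega} defines a closed algebraic two-form $\omega$ on $R$, relative to $\A^1$. On every admissible set $U$ we have $\omega=\delta\alpha$ for a $G$-invariant algebraic one-form $\alpha$.
\end{proposition}

\begin{proof}
Since $U$ may be singular, we first map it to a smooth space. Choose $m\ge1$ so that $H^0(C,\End E(-mx))=0$ for all bundles occurring in $U$. Let $Y$ be the moduli space of bundles of degree zero on $C$ with this vanishing property, equipped with a trivialization over the divisor $mx$. It is a smooth connected algebraic space, on which $\sigma$ is not identically zero. By Serre duality $H^1(\End E\otimes K(mx))=0$ and $T^*_EY=H^0(\End E\otimes K(mx))$. So the pairs $(t,\nabla)$, where $\nabla$ is a $t$-connection with poles bounded by $mx$, form a vector bundle $\mathcal Y\to Y$. As $U$ is affine, the framing extends to a trivialization over $mx\times U$. This gives a morphism $U\to\mathcal Y$.

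Analytic charts of $Y$ are given by families $\db_0+b$, where $b$ depends linearly on the coordinates and vanishes near $x$. For an \'etale local generator $s$ of $\Theta$ on $Y$, consider the following form on $\mathcal Y$:
\begin{align}
\alpha_s&=\int_C\tr\big((\nabla-t\nabla_F)\wedge\delta b\big)+2\pi\ii\,t\,\delta\log(\sigma/s)\label{alpha1}\\
&=\int_C\tr\big((\nabla-t\nabla_h)\wedge\delta b\big)-2\pi\ii\,t\,\delta^{1,0}\log\|s\|^2.\label{alpha2}
\end{align}
The two lines agree by Theorem \ref{quillen}. The integral in \eqref{alpha1} is the Serre pairing with the cotangent vector $\nabla-t\nabla_F$, so $\alpha_s$ is a rational form. By \eqref{alpha2} it is smooth across $\sigma=0$, hence regular. The operator $\nabla_h$ depends antiholomorphically on $b$, so applying $\delta^{1,0}$ to \eqref{alpha2} gives
\[
\delta\alpha_s=\int_C\tr(\delta\nabla\wedge\delta b).
\]

Let $u$ be a generator of $\Theta^k$ on $U$. After pull-back to $U$, the forms $\alpha_s-\frac{2\pi\ii}{k}\,t\,\delta\log(u/s^k)$ do not depend on $s$. They glue to an algebraic form $\alpha$ on $U$. By \eqref{omegaC}, $\delta\alpha$ restricts to \eqref{omega} on every Artinian subscheme. The forms $\delta\alpha$ for different $U$ therefore agree on overlaps, and they are $G$-invariant. Averaging over $G$, that is, applying the Reynolds projection, makes $\alpha$ invariant.
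\end{proof}

\begin{remark}\label{remcurve}
Let $X=C$. Where $\sigma\neq0$ we may take $s=\sigma$ in \eqref{alpha1}. The flow $(t,\nabla)\mapsto(t+\tau,\nabla+\tau\nabla_F)$ then preserves $\alpha_\sigma$, and hence $\omega$. This is the theorem of \cite{BNR}, and the argument is close to those of \cite{Fay,BH2}. For $d\ge2$ the connection $\nabla_F$ is defined only over $C$, and the flow has to be found in another way.
\end{remark}

\section{Local structure along a closed orbit}\label{seclocal}

Let $r\in R$ have closed orbit and stabilizer $H$, and let $\wh R$ be the formal completion of $R$ along $Gr$. Using the $\C^*$-action, we may assume in this section that $t_0=t(r)$ is $0$ or $1$.

By \cite{Co} and \cite[Sections 1 and 2]{S1} the corresponding bundle $E$ has a harmonic metric. There are a unitary connection $\partial+\db$ and an $\End E$-valued $(1,0)$-form $\theta$ such that
\[
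\D=D''+t_0D',\qquad D''=\db+\theta,\qquad D'=\partial+\theta^*,
\]
and $D'^2=D''^2=D'D''+D''D'=0$. These operators are derivations of the graded Lie algebra $L$ of smooth $\End E$-valued forms. On $L$ they satisfy the principle of two types:
\begin{equation}\label{twotypes}
\ker D'\cap\ker D''\cap(\im D'+\im D'')=\im D'D''.
\end{equation}
It follows that the complex $(\im D',D'')$ is acyclic, and that $D''$ acts by zero on the graded Lie algebra
\[
\HH=\ker D'/\im D'=(\ker D'\cap\ker D'')/\im D'D''.
\]
The group $H$ consists of the invertible elements of the algebra $\HH^0$. So it is connected, contains the scalars, and commutes with $D'$ and $D''$. By Stokes' theorem,
$\omega_0(a,a')=\int_X\tr(a\wedge a')\wedge\kappa^{d-1}$ is a well defined $H$-invariant form on $\HH^1=\ker D'/\im D'$. Let $Q\subset\HH^1$ be the subscheme defined by $[a,a]=0$.

Apart from the assertion about $\omega$, the next lemma is Simpson's local product structure \cite[Section 9]{S3}. We recall the proof in order to keep track of $\omega$.

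\begin{lemma}\label{model}
There is a $G$-equivariant isomorphism over $\A^1$ between $\wh R$ and the completion of $(G\times^HQ)\times\A^1$ along $G/H\times\{t_0\}$. The pull-back of $\omega$ to the completion of $G\times Q\times\A^1$ is the constant form $\omega_0$.
\end{lemma}

\begin{proof}
Adjoin $D'$ to $L$ as an element of degree one, and give $L\oplus\C D'$ the differential $[\D,\cdot\,]$. Over a local Artinian algebra, the Maurer--Cartan elements $(t-t_0)D'+\beta$ correspond to the $t$-connections
\begin{equation}\label{family}
D''+tD'+\beta
\end{equation}
which deform $\D$, and gauge equivalences correspond to isomorphisms. Since $(\im D',D'')$ is acyclic, the maps
\[
L\oplus\C D'\longleftarrow\ker D'\oplus\C D'\longrightarrow\HH\oplus\C D'
\]
are quasi-isomorphisms of differential graded Lie algebras. Such maps induce equivalences of Maurer--Cartan groupoids \cite[Theorem 2.4]{GM}.

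In the last two algebras $D'$ is central, and their parts of degree zero coincide. So the second map is bijective on Maurer--Cartan elements. Every Artinian point $a$ of $Q$ at the origin therefore has a unique lift $\beta(a)\in\ker D'$ with $D''\beta+\frac12[\beta,\beta]=0$. By uniqueness the lift is $H$-equivariant.

The family \eqref{family} with $\beta=\beta(a)$, taken with all its framings, defines a morphism from the completion of $(G\times^HQ)\times\A^1$ to $\wh R$. It maps $G/H$ isomorphically onto $Gr$. By the equivalence of groupoids it is bijective on Artinian points. Hence it is an isomorphism. In this family the variation of the operator is $\delta\beta$, which is $D'$-closed and has class $\delta a$. So \eqref{omega} equals $\omega_0$.
\end{proof}

\begin{lemma}\label{vertex}
The form $\omega_0$ is nondegenerate on $V=\{v\in\HH^1:[v,\HH^0]=0,\ [v,\HH^1]=0\}$.
\end{lemma}

\begin{proof}
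We use the quaternionic structure familiar from the hyperk\"ahler geometry of these spaces. For $\eta\in L$ of type $(p,q)$ put $j\eta=-(-1)^p\eta^*$, where the star conjugates the form and takes the adjoint of the endomorphism. This is an antilinear automorphism of the graded Lie algebra $L$, and $jD''=D'j$, $jD'=-D''j$. So $j$ acts on $\HH$ and preserves $V$.

If $\eta=\sum(P_i\,dz_i+Q_i\,d\bar z_i)$, then $j\eta=\sum(P_i^*d\bar z_i-Q_i^*dz_i)$. Hence $\int_X\tr(\eta\wedge j\eta)\wedge\kappa^{d-1}$ is a nonzero constant times the squared $L^2$ norm of $\eta$. Thus $\omega_0(v,jv)\ne0$ for $v\neq0$.
\end{proof}

Call a function $f$ \emph{Hamiltonian} if $\delta f=\iota_v\omega$ for some vertical vector field $v$. At singular points this can be a restriction on $f$, even when $f$ is invariant.

\begin{proposition}\label{formal}
{\bf[1]} There is an invariant vector field $\wh\xi$ on $\wh R$ with $\wh\xi t=1$ and $\Lie_{\wh\xi}\,\omega=0$.

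{\bf[2]} Every closed invariant one-form on $\wh R$ is $\delta f$ for an invariant function $f$.

{\bf[3]} Let $W\ni r$ be a reduced $G$-stable locally closed subscheme of $R$. Suppose that the dimension of the stabilizer and the fibre dimension of the sheaf $\Omega^1_{R/\A^1}$ are constant on $W$ near $r$. Then every invariant function on the completion of $W$ along $Gr$ extends to an invariant Hamiltonian function on $\wh R$.
\end{proposition}

\begin{proof}
We work in the model of Lemma \ref{model}.

{\bf[1]} Take $\wh\xi=\partial/\partial t$. Any vector field with $\xi t=1$ preserves the ideal generated by $dt$, so its Lie derivative acts on relative forms.

{\bf[2]} Let $e$ be the invariant vertical field which generates the scaling of the cone $Q$. Decompose the form into its components $\eta_k$ of weight $k\ge0$. For $k>0$ we have $\eta_k=\delta(\iota_e\eta_k/k)$, and the sum of these primitives converges formally. The component $\eta_0$ is a power series in $t-t_0$ whose coefficients are closed invariant one-forms on $G/H$. Such a form is a linear function on $\mathfrak g$ vanishing on $[\mathfrak g,\mathfrak g]$ and on the Lie algebra of $H$. It is zero because $H$ contains the scalars.

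{\bf[3]} The two dimensions are the fibre dimensions of $\Omega^1_{R/\A^1}$ and of the cokernel of the map $\Omega^1_{R/\A^1}\to\mathfrak g^*\otimes\mathcal O$ dual to the action. Choose minimal presentations of these two sheaves at $r$. As $W$ is reduced, all entries of the presentation matrices vanish on $W$. The ideals they generate are Fitting ideals, so they can be computed in the model. There, up to free summands, the sheaves are presented by the transposes of
\[
[a,\cdot\,]:\HH^1\to\HH^2\qquad\text{and}\qquad[a,\cdot\,]:\HH^0\to\HH^1 .
\]
The entries of these matrices generate the ideal of $V$. Hence the completion of $W$ is a closed formal subscheme of the completion of $G/H\times V\times\A^1$. Its invariant functions are therefore restrictions of power series in $t-t_0$ and the linear functions on $V$.

For $v\in V$, translation by $v$ preserves $Q$ and commutes with $H$. It gives a vertical vector field on $\wh R$, whose Hamiltonian is the invariant function $\ell_v(a)=\omega_0(v,a)$. By Lemma \ref{vertex}, every linear function on $V$ is the restriction of some $\ell_v$. Finally, any power series in $t-t_0$ and the $\ell_v$ is Hamiltonian.
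\end{proof}

\section{An algebraic vector field preserving the two-form}\label{secfield}

A linear differential equation which is formally solvable at every point need not have an algebraic solution. The next lemma gives a condition under which it does. We write $\wh{\ \cdot\ }_{\mathfrak m}$ for completion at a maximal ideal $\mathfrak m$.

\begin{lemma}\label{algebraize}
Let $B$ be a finitely generated $\C$-algebra, $N$ a finite $B$-module, and $\dd:B\to N$ a $\C$-linear derivation. Assume:
\begin{itemize}
\item[$(*)$] for every prime $\mathfrak p\subset B$ there is a maximal ideal $\mathfrak m\supset\mathfrak p$ such that the kernel of $\wh\dd_{\mathfrak m}:\wh B_{\mathfrak m}\to\wh N_{\mathfrak m}$ maps onto $\wh B_{\mathfrak m}/\mathfrak p\wh B_{\mathfrak m}$.
\end{itemize}
Then $B$ is finite over the subring $\ker\dd$. An element of $N$ which lies in the image of $\wh\dd_{\mathfrak m}$ for every $\mathfrak m$ lies in the image of $\dd$.
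\end{lemma}

The simplest example is $B=\C[z]$, $\dd f=f'(0)$, with kernel $\C[z^2,z^3]$. The proof is given in Appendix \ref{app}.

For an admissible set $U=\Spec A$, the $\C^*$-action defines a grading $A=\bigoplus_{k\in\mathbb Z}A_k$ with $t\in A_1$.

\begin{theorem}\label{field}
On every admissible set there is a $G$-invariant algebraic vector field $\xi$ such that
\[
\xi t=1,\qquad \Lie_\xi\,\omega=0,\qquad \xi A_k\subset A_{k-1}.
\]
\end{theorem}

\begin{proof}
Put $B=A^G$. Its maximal ideals correspond to the closed orbits in $U$, and these are closed in $R$. We use a standard fact of invariant theory \cite{Lu}. If $P$ is a finite $G$-equivariant $A$-module, then $P^G$ is finite over $B$, and its completion at a maximal ideal is the module of invariants in the completion of $P$ along the corresponding orbit.

The functions $\xi t$, for all derivations $\xi$ of $A$, form a $G$-stable ideal. Its formation commutes with completion. By Proposition \ref{formal}[1] it vanishes on no closed orbit, so it is all of $A$. After averaging we get an invariant field $\xi_0$ with $\xi_0t=1$. Take $\alpha$ from Proposition \ref{exact} and put $\gamma=\Lie_{\xi_0}\alpha$. For any vertical field $v$,
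\begin{equation}\label{moser}
\Lie_{\xi_0+v}\,\omega=\delta(\gamma+\iota_v\omega).
\end{equation}
Let $P$ be the quotient of $\Omega^1_{A/\C[t]}$ by the submodule of forms $\iota_v\omega$ with $v$ vertical. Put $N=P^G$, and let $\dd:B\to N$ be the derivation induced by $\delta$. We apply Lemma \ref{algebraize} to the class of $\gamma$ in $N$.

This class is formally in the image of $\dd$. Indeed, along a closed orbit put $v=\wh\xi-\xi_0$. By \eqref{moser} the invariant form $\gamma+\iota_v\omega$ is closed. By Proposition \ref{formal}[2] it is the differential of an invariant function.

To check $(*)$, let $\mathfrak p$ be a prime of $B$. Among the closed $G$-stable subsets of $U$ with image $\Spec B/\mathfrak p$, choose a minimal one $W$, with its reduced structure. It is irreducible, since $G$ is connected and $\pi$ maps closed stable sets to closed sets. Also $\mathcal O(W)^G=B/\mathfrak p$. The two dimensions of Proposition \ref{formal}[3] are constant on $W$ outside a proper closed stable subset $W'$. By minimality there is a maximal ideal $\mathfrak m\supset\mathfrak p$ outside $\pi(W')$. The closed orbit over $\mathfrak m$ lies in $W\setminus W'$. Proposition \ref{formal}[3] for this orbit is exactly $(*)$.

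The lemma gives $f\in B$ and an algebraic vertical field $v$ with $\gamma+\iota_v\omega=\delta f$. By \eqref{moser}, the field $\xi_0+v$ preserves $\omega$. Both $t$ and $\omega$ are $G$-invariant and of weight one. So we may take for $\xi$ the $G$-invariant component of degree $-1$ of $\xi_0+v$.
\end{proof}

\section{Equivalence of the canonical and Goldman structures}

\subsection{Reference connections}

Let $\wh\N\subset R$ be the closed subscheme where $t=0$ and $\nabla=0$. It is the moduli scheme of framed semistable bundles with vanishing Chern classes. Its quotient $\N$ is projective. Such bundles are successive extensions of unitary flat bundles, and the points of $\N$ correspond to the unitary representations of $\pi_1(X)$ up to conjugacy \cite{S1,S2}.

Restriction to $C$ maps $\N$ to the moduli space of semistable bundles of degree zero on $C$. Since $\pi_1(C)\to\pi_1(X)$ is onto, this morphism is injective, hence finite. The theta bundle descends to an ample bundle on the moduli space for $C$ \cite{DN,Fal}. So $\Theta$ descends to an ample line bundle on $\N$. For a section $s$ of $\Theta^k$, $k\ge1$, let $\N_s\subset\N$ and $\wh\N_s\subset\wh\N$ be the loci where $s\ne0$. They are affine, and as $k$ and $s$ vary they cover $\N$ and $\wh\N$.

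\begin{theorem}\label{thmA}
For every such $s$, the universal bundle on $X\times\wh\N_s$ has an algebraic flat connection $\nabla_s$ along $X$, independent of the framing, with the following property. The map
\[
\I(E,\Phi)=(E,\nabla_s+\Phi)
\]
is an isomorphism between the open subschemes of $R_\Dol$ and $R_\dR$ on which $E\in\wh\N_s$, and
\[
(\M\circ\I)^*\varpi=2\pi\ii\,\delta\lambda .
\]
\end{theorem}

\begin{proof}
Let $U\subset R$ be the open set where $E\in\wh\N_s$. The Jordan--H\"older factors of a pair $(E,\nabla)$ all have the same reduced Hilbert polynomial. So $E$ is semistable as a bundle if and only if their direct sum is, and in that case the two bundles define the same point of $\N$. Hence $U$ is a union of fibres of $\pi$.

Every $t$-connection on a semistable bundle is a semistable pair. The pairs $(t,\nabla)$ satisfying the Leibniz rule form a linear scheme over $\wh\N_s$, and $\nabla^2=0$ is a homogeneous closed condition. Therefore $U=\Spec A$ is affine, with $A_k=0$ for $k<0$ and $A_0=\mathcal O(\wh\N_s)$. The section $s$ trivializes $\Theta^k$, so $U$ is admissible.

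Let $\xi$ be given by Theorem \ref{field}. It lowers the degree, so it is $A_0$-linear and locally nilpotent. Thus $\exp\xi$ is a $G$-equivariant automorphism of $U$ over $\wh\N_s$. It takes $t$ to $t+1$ and preserves $\omega$.

The coefficients of the universal $t$-connection $\nabla$ lie in $A_1$. Applying $\xi$ to them gives an operator $\nabla_s=\xi(\nabla)$ with coefficients in $A_0$. It is a connection because $\xi t=1$, and it is $G$-invariant. Since $\xi^2$ kills $A_1$, the automorphism $\exp\xi$ sends $\nabla$ to $\nabla+\nabla_s$. Its restriction to $t=0$ is therefore $\I$. Taking $\Phi=0$ shows that $\nabla_s$ is flat. The identity of forms follows from \eqref{ends}.
\end{proof}

\subsection{The whole moduli space}

\begin{theorem}\label{thmB}
There are finite partitions into Zariski locally closed subsets
\[
M_\Dol=Z_1\sqcup\dots\sqcup Z_m,\qquad M_\dR=Z_1'\sqcup\dots\sqcup Z_m',
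\]
neighbourhoods $O_i\supset Z_i$ and $O_i'\supset Z_i'$ open in the classical topology, and $G$-equivariant isomorphisms of analytic spaces $\I_i:\pi^{-1}(O_i)\to\pi^{-1}(O_i')$ covering isomorphisms $O_i\to O_i'$, such that:

{\bf[1]} $(\M\circ\I_i)^*\varpi=2\pi\ii\,\delta\lambda$ on all of $\pi^{-1}(O_i)$.

{\bf[2]} $\I_i$ maps $\pi^{-1}(Z_i)$ onto $\pi^{-1}(Z_i')$, and it is an algebraic isomorphism between their infinitesimal neighbourhoods of every order.

{\bf[3]} The induced map $Z_i\to Z_i'$ preserves the limit $\lim y$.

The map $\I_1$ can be chosen to be a map as in Theorem \ref{thmA}, for any given $s$. If $X$ is a curve, it can be chosen to be $\Phi\mapsto\nabla_F+\Phi$.
\end{theorem}

\begin{proof}
First fix an admissible set $U=\Spec A$ and a field $\xi$ as in Theorem \ref{field}. Put $B=A^G$, and let $I\subset B$ be the ideal generated by the homogeneous elements of negative degree. A point of $M$ whose limit lies in the stable open set $\Spec B$ lies there itself. Hence
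\[
\Spec B/I=\{y\in M:\ \lim y\in\Spec B\}
\]
as sets. The limit map on this set is dual to the inclusion $(B/I)_0\subset B/I$.

\emph{The flow is algebraic along $\Spec B/I$.} Since $\xi$ lowers the degree, it preserves $I$ and all its powers. The ring $B/I$ has no elements of negative degree. So the grading of any finite graded module over $B/I^k$ is bounded below. This applies to each $G$-isotypic component of $A/I^kA$, and $\xi$ preserves these components. Thus $\xi$ is locally nilpotent on $A/I^kA$. Its exponential is an algebraic automorphism which takes $t$ to $t+1$. It commutes with the limit map, because $\xi$ kills $(B/I)_0$.

\emph{The flow exists on a neighbourhood.} Choose generators $b=(b_1,\dots,b_p)$ of $B$. Choose finitely many isotypic components of $A$ which generate it as an algebra, and generators $w=(w_1,\dots,w_q)$ of their sum as a $B$-module. Then
\[
\xi b=P(b),\qquad \xi w=T(b)\,w,
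\]
with a polynomial vector $P$ and a polynomial matrix $T$. These formulas extend $\xi$ to a vector field on $\C^{p+q}$ preserving the ideal of $U$. Its flow therefore preserves $U$ as an analytic subspace.

Let $O$ be the set of points of $\Spec B/tB$ from which the solution of $\dot b=P(b)$ exists for all times in $[0,1]$. It is open. By the previous paragraph it contains the points of $\Spec B/I$ with $t=0$. The equation for $w$ is linear, so the flow of $\xi$ exists up to time one on all of $\pi^{-1}(O)$. Define $O'$ in the fibre $t=1$ in the same way, with the reversed flow. The time-one map is a $G$-equivariant isomorphism $\pi^{-1}(O)\to\pi^{-1}(O')$, covering an isomorphism $O\to O'$. It preserves $\omega$, which by \eqref{ends} is the identity in [1]. Modulo each $I^k$ it agrees with the algebraic map above.

\emph{The partition.} By Lemma \ref{cover}, choose admissible sets $U_1,\dots,U_m$ covering $R$, and let $\I_i$ be the corresponding time-one maps. Let $Z_i\subset M_\Dol$ and $Z_i'\subset M_\dR$ consist of the points whose limit lies in $\pi(U_i)$ but in no $\pi(U_j)$ with $j<i$. By Theorem \ref{simpson}[2] these sets form partitions. They are closed in the attracting set $\Spec B/I$ of $U_i$, and they are defined by the same condition on the limit. This gives [2] and [3].

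For the last assertion, take for $U_1$ the set used in the proof of Theorem \ref{thmA}. On a curve, take $s=\sigma$ and the flow of Remark \ref{remcurve}.
\end{proof}

\begin{corollary}\label{corbir}
The schemes $M_\Dol$ and $M_\dR$ contain dense open subschemes which are isomorphic, by a map whose lift to the framed spaces satisfies \eqref{main}. In particular their irreducible components correspond birationally. The two spaces also have the same class in the Grothendieck ring of varieties.
\end{corollary}

\begin{proof}
The interior of a constructible set is the same in the Zariski and classical topologies. So the isomorphism $O_i\to O_i'$ maps the interior of $Z_i$ onto that of $Z_i'$. Over these interiors, an infinitesimal neighbourhood of high order is the whole scheme. By [2] the map $\I_i$ is an isomorphism of schemes there. The union of the interiors is dense on both sides. The last statement follows from the isomorphisms $Z_i\cong Z_i'$.
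\end{proof}

\section{Obstructions}\label{secobs}

The character variety is affine and $\N\subset M_\Dol$ is projective. So the maps $\I_i$ cannot be replaced by one holomorphic isomorphism when $\dim\N>0$. The same observation answers the question of \cite[Section 9]{BNR} about multivalued reference connections, understood as connections defined over a covering space of $\N$.

\begin{proposition}
{\bf[1]} Let $X$ be a curve of genus at least two and let $n\ge2$. For no covering space $\widetilde\N\to\N$ is there a holomorphic map $\widetilde\N\to M_\dR$ which assigns to each point a connection on a semistable bundle representing its image in $\N$.

{\bf[2]} Let $X$ be an abelian surface of Picard number one and let $n=1$. Define $\lambda$ and $\varpi$ using a K\"ahler class $[\kappa]$ which is not proportional to an ample class. Then $\M^*\varpi$ is not exact on any nonempty Zariski open subset of $M_\dR$. In particular no birational map satisfies \eqref{main}.
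\end{proposition}

\begin{proof}
{\bf[1]} The bundles with trivial determinant form a unirational projective subvariety of $\N$ of positive dimension. So there is a nonconstant map $\mathbb P^1\to\N$, and it lifts to $\widetilde\N$. The induced holomorphic map from $\mathbb P^1$ to the character variety is constant. As in the proof of Theorem \ref{thmA}, the point of $M_\dR$ determines the point of $\N$. This is a contradiction.

{\bf[2]} The space $M_\dR$ is an affine bundle over $\mathrm{Pic}^0X$, so it has the same cohomology and the same divisor classes. Poincar\'e duality identifies $H^2(\mathrm{Pic}^0X)=H^2(X)^*$ with $H^2(X)$, and it preserves Hodge classes. Under this identification, the divisor classes span the line of the ample class, while $[\M^*\varpi]$ is a nonzero multiple of $[\kappa]$. The kernel of restriction in $H^2$ from a smooth variety to a dense Zariski open subset is spanned by divisor classes. So $[\M^*\varpi]$ remains nonzero on every such subset.
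\end{proof}

\section{Comments and open problems}

\begin{itemize}
\item[-] At a point whose underlying bundle is semistable, Theorem \ref{thmA} gives an algebraic chart on a Zariski neighbourhood. At the other points, the charts of Theorem \ref{thmB} are holomorphic, and in general we prove that they are algebraic only to all orders along the pieces. We do not know whether they can always be chosen algebraic on Zariski neighbourhoods. The first case to decide is that of opers of rank two on a curve.
\item[-] For $d\ge2$ the connection $\nabla_s$ comes from Lemma \ref{algebraize}, and we have no closed formula for it when $n\geq2$. It would be useful to have one in terms of the Cauchy kernels of curve sections, with a bound on the order of its pole along $s=0$.
\item[-] We have treated $\GL_n$ and connections without poles. Once a version of Theorem \ref{simpson} is available, the same method can be tried for other reductive groups and for meromorphic connections. It needs analogues of Propositions \ref{exact} and \ref{formal}.
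\end{itemize}

\appendix
\section{Proof of Lemma \ref{algebraize}}\label{app}

\paragraph{Consequences of finiteness.}
Let $\dd:B\to N$ be any derivation into a finite module, and suppose that $B$ is finite over $S=\ker\dd$. By the Artin--Tate lemma $S$ is finitely generated. The map $\dd$ is $S$-linear.

Let $\mathfrak n$ be a maximal ideal of $S$. Then $B\otimes_S\wh S_{\mathfrak n}$ is the product of the rings $\wh B_{\mathfrak m}$ with $\mathfrak m$ over $\mathfrak n$. By flatness, the kernel of the derivation $\dd\otimes1$ is the local ring $\wh S_{\mathfrak n}$. A derivation kills all idempotents, so there is exactly one $\mathfrak m$ over $\mathfrak n$. Hence
\begin{equation}\label{flat}
\wh\dd_{\mathfrak m}=\dd\otimes_S\wh S_{\mathfrak n},\qquad \ker\wh\dd_{\mathfrak m}=\wh S_{\mathfrak n}.
\end{equation}
An element of the finite $S$-module $N/\dd B$ which vanishes in every completion is zero. So the second assertion of the lemma follows from the first.

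\paragraph{Proof of finiteness.}
Choose a radical ideal $I\subset B$ and $k\ge0$ with $I^kN=0$. We use induction on the pair $(\dim B/I,k)$ in lexicographic order, for all $(B,N,\dd)$ satisfying $(*)$ at once. If $I=B$ or $k=0$, then $N=0$ and there is nothing to prove.

For any ideal $J$, the set $N_J=JN+\dd J$ is a submodule of $N$, because $b\,\dd c=\dd(bc)-c\,\dd b$. Let $N'\subset N/N_I$ be the submodule generated by the image of $\dd$. We claim that $N'$ vanishes at each minimal prime $\mathfrak p$ of $I$.

Take $\mathfrak m\supset\mathfrak p$ as in $(*)$. The completion at $\mathfrak m$ of the derivation $B\to N/N_{\mathfrak p}$ kills $\mathfrak p\wh B_{\mathfrak m}$ and $\ker\wh\dd_{\mathfrak m}$, so it is zero. Thus this derivation vanishes after localization at $\mathfrak m$, and hence at $\mathfrak p$. Since $I$ is radical, there is $u\notin\mathfrak p$ with $u\mathfrak p\subset I$. Then $u^2N_{\mathfrak p}\subset N_I\subset N_{\mathfrak p}$, so these two submodules have the same localization at $\mathfrak p$. The claim follows.

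The support of $N'$ therefore has dimension less than $\dim B/I$. The derivation $B\to N'$ satisfies $(*)$, because its completed kernels contain those of $\dd$. By induction, $B$ is finite over its kernel, which is
\[
B_1=\{b:\dd b\in IN+\dd I\}=B_2+I,\qquad\text{where } B_2=\{b:\dd b\in IN\}.
\]
The subring $B_2$ contains $I^2$. If $b=b_2+c$ with $b_2\in B_2$ and $c\in I$, then $(b-b_2)^2\in B_2$. So $B_1$ is integral over $B_2$. It follows that $B$ is finite over $B_2$ and that $B_2$ is finitely generated.

Now consider the restriction $\dd:B_2\to IN$, which has the same kernel as $\dd$. The finite $B_2$-module $IN$ is killed by the $(k-1)$-st power of the radical ideal $I\cap B_2$, and $\dim B_2/(I\cap B_2)=\dim B/I$. It remains to check $(*)$ for this restriction.

Let $\mathfrak p_2$ be a prime of $B_2$. Choose a prime $\mathfrak p$ of $B$ over it and $\mathfrak m\supset\mathfrak p$ as in $(*)$, and complete at $\mathfrak m$ and $\mathfrak m\cap B_2$. By \eqref{flat} for the derivation $B\to N/IN$, the ring $\wh B_2$ contains $\ker\wh\dd_{\mathfrak m}$. The latter is therefore also the completed kernel of the restriction. The composite
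\[
\ker\wh\dd_{\mathfrak m}\longrightarrow\wh B_2/\mathfrak p_2\wh B_2\longrightarrow\wh B_{\mathfrak m}/\mathfrak p\wh B_{\mathfrak m}
\]
is onto, and the second arrow is injective by flatness. So the first arrow is onto, and $(*)$ holds. By induction $B_2$ is finite over $\ker\dd$, and hence so is $B$. \qed

\begin{thebibliography}{BHR}

\bibitem[BZB]{BZB} D. Ben-Zvi, I. Biswas, Theta functions and Szeg\H o kernels, \emph{Int. Math. Res. Not.} (2003), arXiv:math/0211441.

\bibitem[BNR]{BNR} M. Bertola, C. Norton, G. Ruzza, Higgs fields, non-abelian Cauchy kernels and the Goldman symplectic structure, arXiv:2102.09520.

\bibitem[BH1]{BH1} I. Biswas, J. Hurtubise, Meromorphic connections, determinant line bundles and the Tyurin parametrization, arXiv:1907.00133.

\bibitem[BH2]{BH2} I. Biswas, J. Hurtubise, A canonical connection on bundles on Riemann surfaces and Quillen connection on the theta bundle, arXiv:2102.00624.

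\bibitem[BHR]{BHR} I. Biswas, J. Hurtubise, V. Roubtsov, Vector bundles and connections on Riemann surfaces with projective structure, arXiv:2107.10440.

\bibitem[CW]{CW} B. Collier, R. Wentworth, Conformal limits and the Bia\l ynicki-Birula stratification of the space of $\lambda$-connections, \emph{Adv. Math.} 350 (2019).

\bibitem[Co]{Co} K. Corlette, Flat $G$-bundles with canonical metrics, \emph{J. Differential Geom.} 28 (1988).

\bibitem[DN]{DN} J.-M. Drezet, M. S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, \emph{Invent. Math.} 97 (1989).

\bibitem[EG]{EG} H. Esnault, M. Groechenig, Rigid connections and $F$-isocrystals, \emph{Acta Math.} 225 (2020).

\bibitem[Fal]{Fal} G. Faltings, Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} 2 (1993).

\bibitem[Fay]{Fay} J. Fay, The non-abelian Szeg\H o kernel and theta-divisor, \emph{Contemp. Math.} 136 (1992).

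\bibitem[FSS]{FSS} R. Fedorov, A. Soibelman, Y. Soibelman, Motivic classes of moduli of Higgs bundles and moduli of bundles with connections, \emph{Commun. Number Theory Phys.} 12 (2018).

\bibitem[Go]{Go} W. Goldman, The symplectic nature of fundamental groups of surfaces, \emph{Adv. Math.} 54 (1984).

\bibitem[GM]{GM} W. Goldman, J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, \emph{Publ. Math. IH\'ES} 67 (1988).

\bibitem[Ka]{Ka} Y. Karshon, An algebraic proof for the symplectic structure of moduli space, \emph{Proc. Amer. Math. Soc.} 116 (1992).

\bibitem[Kr]{Kr} I. Krichever, Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations, \emph{Mosc. Math. J.} 2 (2002).

\bibitem[Lu]{Lu} D. Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} 33 (1973).

\bibitem[Mo]{Mo} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965).

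\bibitem[Q]{Q} D. Quillen, Determinants of Cauchy--Riemann operators over a Riemann surface, \emph{Funct. Anal. Appl.} 19 (1985).

\bibitem[S1]{S1} C. Simpson, Higgs bundles and local systems, \emph{Publ. Math. IH\'ES} 75 (1992).

\bibitem[S2]{S2} C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, II, \emph{Publ. Math. IH\'ES} 79 and 80 (1994).

\bibitem[S3]{S3} C. Simpson, The Hodge filtration on nonabelian cohomology, \emph{Proc. Sympos. Pure Math.} 62, Part 2 (1997).

\bibitem[Ta]{Ta} L. Takhtajan, Goldman form, flat connections and stable vector bundles, arXiv:2105.03745.

\end{thebibliography}

\end{document}
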